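\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tg}{\tilde G}
\newcommand{\la}{\lambda}

\title{A short proof of Jiang's bound for unraveled balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang proved a lower bound, in terms of the degree sequence of a graph, on the largest spectral radius of a ball of radius $r$ in its universal cover. The known proofs build a test vector from a stationary non-backtracking Markov chain. We show that the bound follows directly from the eigenvalue equation and one application of $a+b\ge2\sqrt{ab}$. The proof needs no minimum degree assumption, and it applies equally to ordinary balls.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with at least one edge. Write $d(u)$ for the degree of $u$, and $\la_1\ge\la_2\ge\cdots$ for adjacency eigenvalues. A walk $(v_0,\dots,v_j)$ is \emph{non-backtracking} if $v_i\ne v_{i+2}$ for all $i$. The \emph{unraveled ball} $\tg(v,r)$ is the tree whose vertices are the non-backtracking walks of length at most $r$ starting at $v$. Each walk $w$ of positive length is joined to its \emph{parent} $w^-$, obtained by deleting the last step. This tree is the ball of radius $r$ about a lift of $v$ in the universal cover $\tg$. Put
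\[
 \rho=\max_{v\in V}\la_1(\tg(v,r)),\qquad S=\sum_{u\in V}d(u)\sqrt{d(u)-1},
\]
where isolated vertices contribute $0$ to $S$.

\begin{theorem}\label{main}
For every integer $r\ge0$,
\[
 \rho\ \ge\ \frac{S}{|E|}\,\cos\frac{\pi}{r+2}.
\]
\end{theorem}

\paragraph{Previous work.}
For graphs of minimum degree at least $2$, this is the main theorem of Jiang \cite[Theorem 1]{J}. It strengthens Hoory's lower bound on $\la_1(\tg)$ \cite{H}. Wang and Zhang \cite{WZ} and Polyanskii and Sadykov \cite{PS} extended it to weighted graphs of minimum degree at least $2$.

These three proofs are the only ones I know, and they follow the same plan. One forms a forest of non-backtracking walks of length up to $r+1$, and runs a stationary Markov chain on the directed edges. One then defines a test vector on the forest from the square roots of the trajectory probabilities. Its Rayleigh quotient is evaluated using the Markov property and stationarity.

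\paragraph{What is new.}
The contribution is the proof in Section~\ref{proof}. It has no auxiliary forest, Markov chain or test vector, and it never counts or weights the walks of a given length. The only result it quotes is that a finite connected graph has a positive eigenvector for $\la_1$. Since no random walk has to be continued, vertices of degree $1$ are allowed.

The later sections are not needed for Theorem~\ref{main}. Section~\ref{balls} shows that the same proof covers ordinary balls, which shortens the route to Jiang's bound on $\la_2$. Section~\ref{sharp} reads off two sharper inequalities that, to my knowledge, are new. One of them is an equality for regular graphs.

\paragraph{Borrowed ideas.}
The sine weights below form the top eigenvector of a path, which Jiang also uses. The count of predecessors of a directed edge is the fact behind the stationarity used in \cite{AHL,H,J}. Writing an eigenvalue equation on a tree in terms of ratios along directed edges is a standard device; see the ratio systems of Angel, Friedman and Hoory \cite{AFH}. Here we do not solve such a system. We take the smallest ratio over each edge, which gives inequalities that can simply be added.

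\section{The proof}\label{proof}

Let $e$ and $f$ range over the $2|E|$ directed edges of $G$. Write $e\to f$ if $e=(u,v)$ and $f=(v,z)$ with $z\ne u$. An edge $f=(v,z)$ has exactly $q(f):=d(v)-1$ predecessors $e$, so $\sum_f\sqrt{q(f)}=S$.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $r=0$ is trivial, so let $r\ge1$. Take a positive top eigenvector on each unraveled ball, and call all of them $\varphi$. At every vertex $w$ of every such ball, the eigenvalue equation gives
\begin{equation}\label{eig}
 \rho\ \ge\ \sum_{w'\sim w}\frac{\varphi(w')}{\varphi(w)}.
\end{equation}
For $1\le k\le r$, let $h_k(e)>0$ be the minimum of $\varphi(w)/\varphi(w^-)$ over all non-backtracking walks $w$ of length at most $k$ with last edge $e$. (The edge $e$ itself is such a walk.) Reading $1/h_0$ and $h_{r+1}$ as $0$, we have
\begin{equation}\label{key}
 \rho\ \ge\ \frac1{h_k(e)}+\sum_{f:\,e\to f}h_{k+1}(f)\qquad(0\le k\le r).
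\end{equation}
Indeed, for $k\ge1$ apply \eqref{eig} at a walk $w$ attaining $h_k(e)$. Its parent contributes $1/h_k(e)$, and if $k<r$, its extension by $f$ contributes at least $h_{k+1}(f)$. For $k=0$ apply \eqref{eig} at the walk of length $0$ at the head of $e$.

Let $\theta=\pi/(r+2)$ and $x_k=\sin((k+1)\theta)$. Multiply \eqref{key} by $x_k^2$, sum over $e$ and $k$, and use $a+b\ge2\sqrt{ab}$:
\begin{equation}\label{sum}
 2|E|\,\rho\sum_{k=0}^r x_k^2
 \ \ge\ \sum_{k=1}^r\sum_f\left(\frac{x_k^2}{h_k(f)}+x_{k-1}^2\,q(f)\,h_k(f)\right)
 \ \ge\ 2S\sum_{k=1}^r x_{k-1}x_k .
\end{equation}
The last sum equals $\cos\theta\sum_{k=0}^r x_k^2$, because $x_{k-1}+x_{k+1}=2x_k\cos\theta$ and $x_{-1}=x_{r+1}=0$. Hence $|E|\rho\ge S\cos\theta$.
\end{proof}

\section{Ordinary balls and the second eigenvalue}\label{balls}

Let $G(v,r)$ be the subgraph of $G$ induced on the vertices within distance $r$ of $v$. Jiang passes from $\tg(v,r)$ to $G(v,r)$ by an argument of Mohar \cite{M}, which injects closed walks and recovers $\la_1$ from their growth rate \cite[Lemmas 3 and 4]{J}. We can skip this step, because our proof used nothing about $\varphi$ and $\rho$ except positivity and \eqref{eig}.

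Let $\psi_v$ be a positive top eigenvector of $G(v,r)$, and set $\varphi(v_0,\dots,v_j)=\psi_{v_0}(v_j)$. The tree neighbours of the walk $(v_0,\dots,v_j)$ end at distinct neighbours of $v_j$ in $G(v_0,r)$. So \eqref{eig} holds with $\max_v\la_1(G(v,r))$ in place of $\rho$, and the same proof gives
\begin{equation}\label{ord}
 \max_{v\in V}\la_1(G(v,r))\ \ge\ \frac{S}{|E|}\cos\frac{\pi}{r+2}.
\end{equation}

For completeness we deduce Jiang's two applications, largely as he does. We use three textbook facts: $\la_1$ is at least the average degree, $\la_1$ is monotone under taking subgraphs, and the eigenvalues of an induced subgraph interlace those of the graph.

\begin{corollary}[{\cite[Lemma 6]{J}}]\label{avg}
If $G$ has average degree at least $d\ge1$, then for every $r\ge0$ some ball $G(v,r)$ has spectral radius at least $2\sqrt{d-1}\cos\frac{\pi}{r+2}$.
\end{corollary}

\begin{proof}
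Suppose $d\ge2$. Let $g(x)=x\sqrt{x-1}$ for $x\ge2$, and extend $g$ to $x\le2$ by its tangent line $2x-2$. Then $g$ is convex, $g(1)=0$ and $g(0)<0$. By Jensen's inequality,
\[
 S\ge\sum_u g(d(u))\ge|V|\,g\bigl(2|E|/|V|\bigr)\ge2|E|\sqrt{d-1},
\]
and \eqref{ord} gives the claim.

Suppose $d<2$. A ball that contains a path on $r+1$ vertices has spectral radius at least $2\cos\frac\pi{r+2}$, which suffices. If no ball contains such a path, then every ball is a whole component. One of them then has spectral radius $\la_1(G)\ge d\ge2\sqrt{d-1}$.
\end{proof}

\begin{corollary}[{\cite[Theorem 8]{J}}]
Let $d\ge1$ and $r\ge1$. If deleting any ball of radius $r$ from $G$ leaves a graph of average degree at least $d$, then $\la_2(G)\ge2\sqrt{d-1}\cos\frac{\pi}{r+1}$.
\end{corollary}

\begin{proof}
Call the right side $\mu$. Since $G$ has a subgraph of average degree at least $d$, Corollary~\ref{avg} and monotonicity give a ball $B=G(v,r-1)$ with $\la_1(B)\ge\mu$. The graph $C$ left by deleting $G(v,r)$ has $\la_1(C)\ge d\ge\mu$. The graphs $B$ and $C$ are disjoint, and no edge joins them. So $B\cup C$ is an induced subgraph with two eigenvalues at least $\mu$, and interlacing finishes the proof.
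\end{proof}

\section{Two sharper inequalities}\label{sharp}

\begin{theorem}
Let $r\ge1$.
\begin{enumerate}
\item[(a)] Put $s=S/(2|E|)$ and $t=\sum_u d(u)^{3/2}/(2|E|)$. Let $J$ be the adjacency matrix of the path with $r$ edges of successive weights $t,s,\dots,s$. Then $\rho\ge\la_1(J)$, with equality if $G$ is $d$-regular with $d\ge2$.
\item[(b)] If $G$ is connected, then $\rho\ge\la_1(\tg)\cos\frac{\pi}{r+2}$, where $\la_1(\tg)=\sup_{v,R}\la_1(\tg(v,R))$ is the spectral radius of the universal cover.
\end{enumerate}
\end{theorem}

Theorem~\ref{main} is (a) with $t$ lowered to $s$. It is also (b) with $\la_1(\tg)$ lowered to $S/|E|$, the bound obtained from Theorem~\ref{main} as $r\to\infty$.

\begin{proof}
At the walk of length $0$ at a vertex $v$, inequality \eqref{eig} gives
\begin{equation}\label{root}
 \rho\ \ge\sum_{f\text{ leaving }v}h_1(f).
\end{equation}

(a) Use \eqref{root}, with $v$ the head of $e$, in place of the case $k=0$ of \eqref{key}. This replaces $q(f)$ by $q(f)+1$ in the terms of \eqref{sum} with $k=1$. The summation is valid for arbitrary real $x_0,\dots,x_r$, so
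\[
 \rho\sum_{k=0}^r x_k^2\ \ge\ 2t\,x_0x_1+2s\sum_{k=2}^r x_{k-1}x_k=\langle x,Jx\rangle .
\]
Thus $\rho\ge\la_1(J)$. If $G$ is $d$-regular, then $t=\sqrt d$ and $s=\sqrt{d-1}$. In that case $J$ represents the adjacency operator of $\tg(v,r)$ on the invariant subspace spanned by the normalized indicators of its levels. So $\la_1(J)\le\rho$ as well.

(b) Scale the sine weights of Section~\ref{proof} so that $\sum_{k=0}^r x_k^2=1$, and put
\[
 K(e)=\sum_{k=1}^r\frac{x_k^2}{h_k(e)},\qquad H(e)=\sum_{k=1}^r x_{k-1}^2h_k(e).
\]
By \eqref{key}, and by \eqref{root} together with $h_k\le h_1$,
\[
 K(e)+\sum_{f:\,e\to f}H(f)\le\rho,\qquad \sum_{f\text{ leaving }v}H(f)\le\rho .
\]
By Cauchy--Schwarz, $\sqrt{H(e)K(e)}\ge\sum_{k=1}^r x_{k-1}x_k=\cos\theta$. Let $y$ be a real function on any $\tg(v,R)$, and let $A$ be the adjacency matrix of that tree. For each of its walks $w$ with last edge $e$,
\[
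 2\cos\theta\;y(w^-)\,y(w)\ \le\ H(e)\,y(w^-)^2+K(e)\,y(w)^2 .
\]
Summing over $w$ gives $\cos\theta\,\langle y,Ay\rangle\le\rho\,\langle y,y\rangle$. Hence $\rho\ge\la_1(\tg(v,R))\cos\theta$ for all $v$ and $R$.
\end{proof}

The factor $\cos\frac\pi{r+2}$ is best possible for each $r\ge1$, both in Theorem~\ref{main} and in (b). Indeed, for $d$-regular graphs $S/|E|=\la_1(\tg)=2\sqrt{d-1}$, and (a) shows that $\rho/(2\sqrt{d-1})\to\cos\frac\pi{r+2}$ as $d\to\infty$.

\begin{thebibliography}{9}

\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.

\bibitem{AFH} O. Angel, J. Friedman and S. Hoory, The non-backtracking spectrum of the universal cover of a graph, \emph{Trans. Amer. Math. Soc.} 367 (2015), 4287--4318.

\bibitem{H} S. Hoory, A lower bound on the spectral radius of the universal cover of a graph, \emph{J. Combin. Theory Ser. B} 93 (2005), 33--43.

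\bibitem{J} Z. Jiang, On spectral radii of unraveled balls, \emph{J. Combin. Theory Ser. B} 136 (2019), 72--80; arXiv:1710.06719.

\bibitem{M} B. Mohar, A strengthening and a multipartite generalization of the Alon--Boppana--Serre theorem, \emph{Proc. Amer. Math. Soc.} 138 (2010), 3899--3909.

\bibitem{PS} A. Polyanskii and R. Sadykov, Alon--Boppana-type bounds for weighted graphs, \emph{Electron. J. Combin.} 31(1) (2024), \#P1.34.

\bibitem{WZ} Y. Wang and X.-D. Zhang, On weighted spectral radius of unraveled balls and normalized Laplacian eigenvalues, arXiv:2209.10883 (2022).

\end{thebibliography}

\end{document}
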